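\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{An elementary proof of Poincar\'e's inequality for nonsmooth H\"ormander's vector fields\thanks{\textbf{AMS Classification}: Primary 53C17; Secondary 46E35, 26D10. \textbf{Keywords}: nonsmooth H\"ormander's vector fields, Poincar\'e inequality, iterated integrals.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_n$ be vector fields in a domain of $\R^p$ which satisfy H\"ormander's condition of step $r$. Bramanti, Brandolini and Pedroni proved Poincar\'e's inequality on the associated control balls for coefficients of class $C^{r-1,1}$. We give a short, self-contained proof. It uses Taylor's formula along trajectories, an average over controls, and an iteration over scales. It needs no ball-box theorem, no lifting theorem and no result on smooth vector fields. The proof works for $C^{r-1}$ coefficients, gives a constant which depends only on $n$ and $r$, and also yields the doubling condition.
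\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}

Let
\[
X_i=\sum_{j=1}^p b_{ij}(x)\,\partial_{x_j},\qquad i=1,\dots,n,
\]
be real vector fields in a domain $\Omega\subset\R^p$. They satisfy \emph{H\"ormander's condition of step $r$} \cite{H} when their commutators of length at most $r$ span $\R^p$ at every point. The time needed to travel from one point to another along the fields defines the \emph{control distance}. Poincar\'e's inequality states that, on a small ball $B$ of radius $\rho$ for this distance,
\begin{equation}\label{intro}
\int_{B\times B}|u(x)-u(y)|\,dx\,dy\le c\,\rho\,|B|\int_{\lambda B}|Xu|\,dx,
\qquad |Xu|^2=\sum_{i=1}^n|X_iu|^2 .
\end{equation}
Here $\lambda B$ is the concentric ball of radius $\lambda\rho$, and $|B|$ is the Lebesgue measure of $B$. H\"ormander's condition involves only $r-1$ derivatives of the $b_{ij}$, so one would like a proof of \eqref{intro} which uses little more.

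\subsection{Previous results}

1. \emph{Smooth vector fields.} Inequality \eqref{intro} is due to Jerison \cite{J}, whose proof relies on the lifting and approximation theorem of Rothschild--Stein \cite{RS} and on the volume estimates of Nagel--Stein--Wainger \cite{NSW}. Lanconelli--Morbidelli \cite{LM} derive it from a ball-box theorem, that is, a parametrization of each ball by an injective ``almost exponential map'' with controlled Jacobian.

2. \emph{Nonsmooth vector fields.} For $b_{ij}\in C^{r-1,1}$, inequality \eqref{intro} is the main result of Bramanti--Brandolini--Pedroni \cite[Theorem 7.2]{BBP}. They lift the fields to free ones, apply the smooth theory to Taylor polynomials of the coefficients, and compare the two resulting almost exponential maps in order to use \cite{LM}. For $b_{ij}\in C^{r-1}$ they obtain \eqref{intro} with an additional term containing the Euclidean gradient of $u$.

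Independently, Montanari--Morbidelli \cite{MM1} proved a nonsmooth ball-box theorem by a direct calculus of commutators, and deduced \eqref{intro}; see also \cite{MM2,MM3}. The hypotheses of \cite{MM1,MM3} trade Euclidean derivatives for derivatives along the fields, and we do not claim to cover those classes. Basalaev \cite{Ba} treats equiregular structures with $C^{1,\alpha}$ frames. The recent work \cite{EL}, on certain continuous vector fields, also goes through a ball-box theorem and \cite{LM}.

3. \emph{Groups.} For invariant vector fields on a group of polynomial growth, Varopoulos \cite{V} proved \eqref{intro} in a few lines, by translating a path and averaging over a ball. See \cite{Ma} for homogeneous spaces, and \cite{EGS} for constants depending only on rank and step in nilpotent groups. This argument is the model for ours.

\subsection{Aim of the present research and main results}

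We show that the group argument can be made to work with no group acting on $\Omega$. The result, Theorem \ref{main}, is inequality \eqref{intro} for $b_{ij}\in C^{r-1}$, with $\lambda=6$ and $c=c(n,r)$. It contains \cite[Theorem 7.2]{BBP}; to our knowledge the extension to $C^{r-1}$ is new. We also obtain the doubling condition (Theorem \ref{doubling}). The drift $X_0$ and the distance defined by commutators, which are studied in other parts of \cite{BBP}, do not enter that theorem and are not considered here.

The idea is the following. If a group acts and $y=x\cdot a$, then $y\cdot g=x\cdot(ag)$ for every $g$. One joins $x$ and $y$ to this common point and averages over $g$. In our setting the iterated integrals of a control, up to order $r$, form an element of a nilpotent group. At scale $\delta$ they determine the endpoint of the trajectory up to a Euclidean error $o(\delta^r)$, hence up to an error $o(\delta)$ in the control distance. The two paths therefore miss each other by $o(\delta)$. The increment of $u$ across this gap is a quantity of the same kind as the one being estimated, at a much smaller scale, and iteration removes it.

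Several ingredients are borrowed. The group of iterated integrals is Chen's \cite{Ch}. Replacing a path by another with the same iterated integrals is a standard device in rough path theory \cite[Chapter 10]{FV}, and free nilpotent groups serve as a common model for all points in \cite{RS,Mo}. The commutator paths of Lemma \ref{comm} are those of \cite{NSW}. Extracting doubling scales from polynomial growth goes back to Gromov \cite{G}, and pointwise inequalities such as \eqref{haj} to Haj{\l}asz \cite{Ha}. Errors at a smaller scale are absorbed in a similar spirit in \cite[\S4]{H} and \cite{E}. Everything we need from these sources is proved below.

\subsection{Logical structure of the paper}

Section \ref{s:metric} fixes the setting. Section \ref{s:sign} contains Taylor's formula, and \S\ref{s:conn} deduces that controls with nearly equal iterated integrals have close endpoints. In \S\ref{s:avg} we construct the family of controls over which we average. Poincar\'e's inequality is proved in \S\ref{s:poinc} and the doubling condition in \S\ref{s:appl}. The only outside results used, beyond basic analysis, are the two textbook facts stated in the Appendix.

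\section{The control distance}\label{s:metric}

\textbf{Notation.} For a multiindex $I=(i_1,\dots,i_k)$ with entries in $\{1,\dots,n\}$, put $|I|=k$ and
\[
X_I=X_{i_1}\cdots X_{i_k},\qquad X_{[I]}=[X_{i_1},[X_{i_2},\dots[X_{i_{k-1}},X_{i_k}]\dots]].
\]

\medskip\noindent
\textbf{Assumptions (A).} For some integer $r\ge2$:
\begin{itemize}
\item[(A1)] the coefficients of $X_1,\dots,X_n$ belong to $C^{r-1}(\Omega)$;
\item[(A2)] the vectors $X_{[I]}(x)$, $|I|\le r$, span $\R^p$ for every $x\in\Omega$.
\end{itemize}

\noindent
\textbf{Dependence of the constants.} Fix open sets $\Omega'\Subset\Omega''\Subset\Omega$. By the \emph{data} we mean:
\begin{itemize}
\item[(i)] $n,p,r$ and the distance from $\Omega'$ to $\partial\Omega''$;
\item[(ii)] the $C^{r-1}(\overline{\Omega''})$ norms of the coefficients, and a modulus of continuity on $\overline{\Omega''}$ for their derivatives of order $r-1$;
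\item[(iii)] a number $c_0>0$ such that, for all $x\in\Omega'$,
\begin{equation}\label{det}
\max_{|I_1|,\dots,|I_p|\le r}\bigl|\det\bigl(X_{[I_1]}(x),\dots,X_{[I_p]}(x)\bigr)\bigr|\ge c_0 .
\end{equation}
\end{itemize}
For $C^{r-1,1}$ coefficients, (ii) is controlled by their $C^{r-1,1}$ norms. Unless otherwise stated, constants depend only on the data.

\begin{definition}
A \emph{control} of length $\ell(w)=T\ge0$ is a measurable map $w:[0,T]\to[-1,1]^n$. We denote by $x\cdot w$ the endpoint $\gamma(T)$ of the trajectory $\gamma:[0,T]\to\Omega$ defined by
\[
\gamma'(t)=\sum_{i=1}^n w_i(t)X_i(\gamma(t))\quad\text{a.e.},\qquad\gamma(0)=x,
\]
when this exists. The \emph{control distance} and its balls are
\[
d(x,y)=\inf\{\ell(w):x\cdot w=y\},\qquad B(x,\rho)=\{y:d(x,y)<\rho\}.
\]
\end{definition}

Rescaling time to $[0,1]$ shows that $d$ is the distance called $d_1$, or $d_{X,1}$, in \cite{BBP}. We write $w^t$ for the restriction of $w$ to $[0,t]$, $vw$ for $v$ followed by $w$, and $\bar w(t)=-w(T-t)$ for the reversed control. Thus $(x\cdot v)\cdot w=x\cdot(vw)$ and $x\cdot(w\bar w)=x$.

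It is convenient to have all trajectories defined. Let $\Omega_s$ be the open Euclidean $s$-neighborhood of $\Omega'$. Choose $\kappa>0$ so that $\Omega_{4\kappa}\subset\Omega''$ and \eqref{det} holds in $\Omega_{3\kappa}$ with $c_0/2$ in place of $c_0$. Multiply the fields by a smooth cutoff with values in $[0,1]$, equal to $1$ in $\Omega_{3\kappa}$ and compactly supported in $\Omega_{4\kappa}$. In $\Omega''$, trajectories of both systems have speed at most $M=\sum_i\sup_{\Omega''}|X_i|$. Hence the balls with center in $\Omega'$ and radius at most $\kappa/M$ lie in $\Omega_\kappa$, and they are the same for both systems. Our theorems concern only such balls. So from now on \emph{the fields are compactly supported and of class $C^{r-1}$ in $\R^p$}.

\begin{lemma}\label{flow}
There is $T_0>0$ such that, for $\ell(w)\le T_0$ and every Borel function $f\ge0$,
\[
\int_{\R^p} f(x\cdot w)\,dx\le2\int_{\R^p}f(x)\,dx .
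\]
\end{lemma}

\begin{proof}
Let $L$ be the sum of the Lipschitz constants of the $X_i$. The inverse of $x\mapsto x\cdot w$ is $x\mapsto x\cdot\bar w$, which is $e^{L\ell(w)}$-Lipschitz (see the Appendix). So $|\{x:x\cdot w\in E\}|\le e^{pL\ell(w)}|E|$ for every Borel set $E$. Choose $T_0$ with $e^{pLT_0}\le2$.
\end{proof}

\section{Iterated integrals and Taylor's formula}\label{s:sign}

Let $\mathbb A$ be the algebra of real polynomials in noncommuting variables $\xi_1,\dots,\xi_n$, in which all monomials of degree greater than $r$ are set equal to zero. Define $\xi_I$ and $\xi_{[I]}$ in the same way as $X_I$ and $X_{[I]}$. The norm $|g|$ is the sum of the absolute values of the coefficients of $g$, so $|gg'|\le|g||g'|$. The elements
\[
g=1+\sum_{1\le|I|\le r}g_I\,\xi_I
\]
form a group $G$, because $g-1$ is nilpotent.

The \emph{signature} $S(w)\in G$ of a control of length $T$ is the value at time $T$ of the solution of $g'=g\sum_iw_i(t)\xi_i$, $g(0)=1$. Its coefficients are the iterated integrals
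\[
S_I(w)=\int_{0<t_1<\dots<t_k<T}w_{i_1}(t_1)\cdots w_{i_k}(t_k)\,dt_1\cdots dt_k .
\]
This formula, and uniqueness for the linear equation, give
\begin{equation}\label{chen}
|S_I(w)|\le\ell(w)^{|I|},\qquad S(vw)=S(v)S(w),\qquad S(\bar w)=S(w)^{-1}.
\end{equation}

Let $\id$ be the identity map of $\R^p$, on which the fields act componentwise. For $1\le|I|\le r$ the map $X_I\id$ is compactly supported and of class $C^{r-|I|}$. Put
\[
P_x(g)=x+\sum_{1\le|I|\le r}g_I\,(X_I\id)(x),\qquad g\in G.
\]
Then $|P_x(g)-P_x(g')|\le C|g-g'|$. Moreover $\xi_{[I]}$ and $X_{[I]}$ expand into monomials with the same coefficients, so
\begin{equation}\label{Pcomm}
P_x\Bigl(1+\sum_j s_j\xi_{[I_j]}\Bigr)=x+\sum_js_jX_{[I_j]}(x)\qquad(|I_j|\le r).
\end{equation}

\begin{lemma}[Taylor's formula]\label{taylor}
There is a nondecreasing function $\omega$, depending only on the data, with $\omega(T)\to0$ as $T\to0$, such that for all $x$ and $w$
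\[
|x\cdot w-P_x(S(w))|\le\ell(w)^r\,\omega(\ell(w)).
\]
\end{lemma}

\begin{proof}
For $f\in C^1$ we have
\begin{equation}\label{ftc}
f(x\cdot w^t)=f(x)+\sum_{i=1}^n\int_0^tw_i(s)\,(X_if)(x\cdot w^s)\,ds .
\end{equation}
Apply this to $\id$, and then to $X_I\id$ for $|I|=1,\dots,r-1$. With $T=\ell(w)$, we find that $x\cdot w-P_x(S(w))$ equals
\[
\sum_{|I|=r}\int_{0<t_1<\dots<t_r<T}w_{i_1}(t_1)\cdots w_{i_r}(t_r)\bigl[(X_I\id)(x\cdot w^{t_1})-(X_I\id)(x)\bigr]\,dt_1\cdots dt_r .
\]
Since $|x\cdot w^{t_1}-x|\le MT$, we can take for $\omega(T)$ the sum of the moduli of continuity of the maps $X_I\id$, $|I|=r$, evaluated at $MT$.
\end{proof}

\begin{lemma}\label{comm}
For $1\le|I|\le r$ and $|s|\le1$ there is a control $w$ with
\[
\ell(w)\le C|s|^{1/r},\qquad|S(w)-1-s\xi_{[I]}|\le C|s|^{1+1/r}.
\]
\end{lemma}

\begin{proof}
Let $0\le t\le1$. Let $c_i$ be the control of length $t$ constantly equal to the $i$-th basis vector, and define recursively $c_{(i,J)}=c_i\,c_J\,\bar c_i\,\bar c_J$. Then $\ell(c_I)\le Ct$, and
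\[
S(c_I)=1+t^{|I|}\xi_{[I]}+O(t^{|I|+1}).
\]
Indeed, $S(c_i)=e^{t\xi_i}$, and the inductive step follows from the identity
\[
aba^{-1}b^{-1}=1+[a-1,b-1]\,a^{-1}b^{-1}
\]
with $a=S(c_i)$, $b=S(c_J)$, since $a^{-1}b^{-1}=1+O(t)$. Taking inverses gives $S(\bar c_I)=1-t^{|I|}\xi_{[I]}+O(t^{|I|+1})$. Now put $t=|s|^{1/|I|}\le|s|^{1/r}$, and take $w=c_I$ or $w=\bar c_I$ according to the sign of $s$.
\end{proof}

\section{Connectivity}\label{s:conn}

The next result is the quantitative form of Chow's theorem. It is the only place where H\"ormander's condition is used.

\begin{theorem}\label{chow}
There are $C,\varepsilon_0>0$ such that
\[
d(x,y)\le C|x-y|^{1/r}\qquad\text{for }y\in\Omega_{2\kappa},\ |x-y|\le\varepsilon_0 .
\]
\end{theorem}

\begin{proof}
Take $\varepsilon_0\le\kappa$ small, and let $\varepsilon=|x-y|\le\varepsilon_0$. Then $x\in\Omega_{3\kappa}$, so by Cramer's rule
\[
y-x=\sum_{j=1}^ps_jX_{[I_j]}(x),\qquad |I_j|\le r,\quad|s_j|\le C\varepsilon\le1 .
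\]
Let $w$ be the concatenation of the $p$ controls given by Lemma \ref{comm} for the pairs $(I_j,s_j)$. By \eqref{chen},
\[
\ell(w)\le C\varepsilon^{1/r},\qquad S(w)=1+\sum_js_j\xi_{[I_j]}+O(\varepsilon^{1+1/r}).
\]
By \eqref{Pcomm} and Lemma \ref{taylor}, if $\varepsilon_0$ is small enough,
\[
|x\cdot w-y|\le C\varepsilon^{1+1/r}+C\varepsilon\,\omega(C\varepsilon^{1/r})\le\varepsilon/2 .
\]
Repeat the construction from the point $x\cdot w$, and continue in this way. We get consecutive controls of lengths at most $C(2^{-k}\varepsilon)^{1/r}$, $k\ge0$, whose endpoints tend to $y$. Their concatenation is a control of length at most $C\varepsilon^{1/r}$ which leads from $x$ to $y$.
\end{proof}

In particular, the balls with center in $\Omega'$ and radius at most $\kappa/M$ are open in the Euclidean topology.

\begin{corollary}\label{close}
For every $\theta>0$ there is $\delta_*>0$, depending on $\theta$ and the data, with the following property. If $0<\delta\le\delta_*$ and
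\[
\ell(v)\le2\delta,\qquad\ell(w)\le2\delta,\qquad|S(v)-S(w)|\le\delta^{r+1},
\]
then $d(x\cdot v,x\cdot w)<\theta\delta$ for all $x\in\Omega_\kappa$.
\end{corollary}

\begin{proof}
Lemma \ref{taylor} gives $|x\cdot v-x\cdot w|\le C\delta^r(\delta+\omega(2\delta))$. For small $\delta$ this is at most $\varepsilon_0$, and $x\cdot w\in\Omega_{2\kappa}$. By Theorem \ref{chow},
\[
d(x\cdot v,x\cdot w)\le C\delta\,(\delta+\omega(2\delta))^{1/r},
\]
which is less than $\theta\delta$ for small $\delta$.
\end{proof}

\section{An averaging family of controls}\label{s:avg}

Let $\mu$ be Lebesgue measure on $G$ in the coordinates $g_I$. For $a\in G$, the coordinate $(ag)_I$ is $g_I+a_I$ plus a linear combination of the $g_J$ with $|J|<|I|$. So $g\mapsto ag$ is an affine map of determinant $1$, and
\[
\mu(aE)=\mu(E).
\]
For $s>0$, the dilation $\Delta_s$ which multiplies each $g_I$ by $s^{|I|}$ is an automorphism of $G$. It multiplies $\mu$ by $s^\nu$, where $\nu=\sum_{k=1}^rkn^k$. We fix once and for all
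\[
N=6^{\nu+1},\qquad\theta=\frac1{4N},
\]
and the corresponding $\delta_*$ of Corollary \ref{close}, which we decrease so that $2\delta_*\le\min(1,T_0)$.

We shall average over slightly thickened sets of signatures. For $t,\eta>0$ put
\[
Q_\eta=\{g\in G:|g_I|<\eta^{|I|}\text{ for }1\le|I|\le r\},\qquad A(t,\eta)=\bigcup_{\ell(w)\le t}S(w)\,Q_\eta .
\]
These sets are nonempty, bounded and open.

\begin{lemma}\label{growth}
For every $\delta>0$ there are arbitrarily small $\eta>0$ such that
\[
\mu(A(2\delta,\eta))\le N\mu(A(\delta/3,\eta)).
\]
\end{lemma}

\begin{proof}
Let $f(t)=\mu(A(t,1))>0$. For $t\ge1$, \eqref{chen} shows that $|g_I|\le(r+1)t^{|I|}$ on $A(t,1)$, so $f(t)\le Ct^\nu$. If $f(6t)>Nf(t)$ held for all $t\ge t_0$, we would have $f(6^jt_0)\ge6^{j(\nu+1)}f(t_0)$ for all $j$, contrary to this bound. Hence $f(6t)\le Nf(t)$ for some arbitrarily large values of $t$.

The control $w(\cdot/\eta)$ has length $\eta\,\ell(w)$ and signature $\Delta_\eta S(w)$. Therefore $A(\eta t,\eta)=\Delta_\eta A(t,1)$, and $\mu(A(\eta t,\eta))=\eta^\nu f(t)$. It suffices to take $\eta=\delta/(3t)$ with $t$ as above.
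\end{proof}

\begin{proposition}\label{family}
Let $0<\delta\le\delta_*$. There are nonempty bounded open sets $A\subset A'\subset G$ and controls $w_g$, $g\in A'$, with the following properties.
\begin{itemize}
\item[(i)] $\mu(A')\le N\mu(A)$.
\item[(ii)] $\ell(w_g)\le2\delta$ for $g\in A'$, and $\ell(w_g)\le\delta/3$ for $g\in A$. The map $g\mapsto w_g$ takes countably many values, each on a Borel set.
\item[(iii)] If $x\in\Omega_\kappa$ and $d(x,y)<\delta$, there is $a\in G$ such that $aA\subset A'$ and
\[
d(y\cdot w_g,\;x\cdot w_{ag})<\theta\delta\qquad\text{for all }g\in A .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $A=A(\delta/3,\eta)$ and $A'=A(2\delta,\eta)$, with $\eta\le1$ as in Lemma \ref{growth}. This gives (i).

Countably many of the open sets $S(w)Q_\eta$ with $\ell(w)\le\delta/3$ cover $A$. Enumerate them, and for $g\in A$ let $w_g$ be the control defining the first one which contains $g$. For $g\in A'\setminus A$ do the same with $2\delta$ in place of $\delta/3$. This gives (ii). Since $g\in S(w_g)Q_\eta$, we also have
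\[
|S(w_g)-g|\le C\eta\qquad(g\in A').
\]

For (iii), write $y=x\cdot v$ with $\ell(v)<\delta$, and let $a=S(v)$. Then $aA\subset A'$ by \eqref{chen}. For $g\in A$, the controls $vw_g$ and $w_{ag}$ have length at most $2\delta$, and
\[
|S(vw_g)-S(w_{ag})|\le|a|\,|S(w_g)-g|+|ag-S(w_{ag})|\le C\eta ,
\]
where $C$ depends only on $n,r$. We choose $\eta$ so small that $C\eta\le\delta^{r+1}$. As $x\cdot(vw_g)=y\cdot w_g$, Corollary \ref{close} gives (iii).
\end{proof}

\section{Poincar\'e's inequality}\label{s:poinc}

\begin{theorem}[Poincar\'e's inequality]\label{main}
Assume (A), and let $\Omega'\Subset\Omega$. There is $r_0>0$, depending only on the data, such that for every ball $B=B(x_0,\rho)$ with $x_0\in\Omega'$ and $\rho\le r_0$, and every $u\in C^1(\overline{6B})$,
\[
\int_{B\times B}|u(x)-u(y)|\,dx\,dy\le c\,\rho\,|B|\int_{6B}|Xu|\,dx .
\]
The constant $c=32\sqrt n\,N$ depends only on $n$ and $r$.
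\end{theorem}

We take $r_0=\min(\delta_*/2,\kappa/(6M))$, so that $6B\subset\Omega_\kappa$. Fix $B$ and $u$, and write
\[
B_R=B(x_0,R),\qquad\mathcal E=\int_{6B}|Xu|\,dx .
\]
If $x\in B_R$ and $R+\ell(w)\le6\rho$, the trajectory of $w$ from $x$ stays in $6B$, and \eqref{ftc} gives
\begin{equation}\label{path}
|u(x\cdot w)-u(x)|\le\sqrt n\int_0^{\ell(w)}|Xu|(x\cdot w^t)\,dt .
\end{equation}

For $R\le6\rho$ and $\delta>0$, let $m(R,\delta)$ be the infimum of $\int_{B_R}h\,dx$ over all Borel functions $h:B_R\to[0,\infty]$ such that
\begin{equation}\label{haj}
|u(x)-u(y)|\le h(x)+h(y)\qquad\text{for all }x,y\in B_R\text{ with }d(x,y)<\delta .
\end{equation}
Any two points of $B$ are at distance less than $2\rho$. Integrating \eqref{haj}, we get
\begin{equation}\label{top}
\int_{B\times B}|u(x)-u(y)|\,dx\,dy\le2|B|\,m(\rho,2\rho).
\end{equation}
On the other hand, by \eqref{path} the constant $h=\sqrt n\,\delta\sup_{6B}|Xu|$ satisfies \eqref{haj} when $R+\delta\le6\rho$. Hence
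\begin{equation}\label{bottom}
m(R,\delta)\le C_u\,\delta\qquad(R+\delta\le6\rho),
\end{equation}
where $C_u=\sqrt n\,|6B|\sup_{6B}|Xu|$ is finite. The following lemma links the two estimates.

\begin{lemma}\label{step}
If $0<\delta\le\delta_*$ and $R+2\delta\le6\rho$, then
\[
m(R,\delta)\le4\sqrt n\,N\delta\,\mathcal E+2N\,m(R+2\delta,\theta\delta).
\]
\end{lemma}

\begin{proof}
Let $h$ satisfy \eqref{haj} for the pair $(R+2\delta,\theta\delta)$, and let $A,A',w_g$ be as in Proposition \ref{family}. For $x\in B_R$ and $g\in A'$ we have $x\cdot w_g\in B_{R+2\delta}$, so we can define
\[
F(x,g)=|u(x\cdot w_g)-u(x)|+h(x\cdot w_g),\qquad H(x)=\frac1{\mu(A)}\int_{A'}F(x,g)\,d\mu(g).
\]
Both functions are Borel, by Proposition \ref{family}(ii).

Let $x,y\in B_R$ with $d(x,y)<\delta$, and take $a$ from Proposition \ref{family}(iii). For $g\in A$, the points $x'=x\cdot w_{ag}$ and $y'=y\cdot w_g$ lie in $B_{R+2\delta}$, and $d(x',y')<\theta\delta$. Therefore
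\begin{align*}
|u(x)-u(y)|&\le|u(x)-u(x')|+h(x')+h(y')+|u(y')-u(y)|\\
&=F(x,ag)+F(y,g).
\end{align*}
Average over $g\in A$. Since $\mu$ is left invariant, and both $aA$ and $A$ are contained in $A'$, we obtain
\[
|u(x)-u(y)|\le H(x)+H(y).
\]
Thus $H$ satisfies \eqref{haj} for the pair $(R,\delta)$.

For each $g\in A'$, inequality \eqref{path} and Lemma \ref{flow}, applied to the controls $w_g^t$ and $w_g$, give
\[
\int_{B_R}F(x,g)\,dx\le4\sqrt n\,\delta\,\mathcal E+2\int_{B_{R+2\delta}}h\,dx .
\]
By Tonelli's theorem and Proposition \ref{family}(i), $\int_{B_R}H\,dx$ is at most $N$ times the right-hand side. Taking the infimum over $h$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $j\ge0$ put
\[
\delta_j=2\rho\,\theta^j,\qquad R_j=\rho+2\sum_{i<j}\delta_i,\qquad m_j=m(R_j,\delta_j).
\]
Since $\theta<1/5$, we have $R_j<\rho+4\rho/(1-\theta)<6\rho$ for all $j$. So Lemma \ref{step} applies at every step:
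\[
m_j\le4\sqrt n\,N\delta_j\,\mathcal E+2Nm_{j+1}.
\]
Our choice of $\theta$ gives $(2N)^j\delta_j=2^{1-j}\rho$. Iterating $k$ times and using \eqref{bottom},
\[
m_0\le4\sqrt n\,N\mathcal E\sum_{j<k}(2N)^j\delta_j+(2N)^km_k\le16\sqrt n\,N\rho\,\mathcal E+2^{1-k}\rho\,C_u .
\]
Let $k\to\infty$. As $m_0=m(\rho,2\rho)$, the theorem follows from \eqref{top}.
\end{proof}

\section{Applications}\label{s:appl}

\subsection{The doubling condition}

No estimate on the volume of balls has been used so far. The doubling condition, proved in \cite{NSW} for smooth fields and in \cite{BBP} for $C^{r-1}$ fields, follows from the same averaging family.

\begin{theorem}\label{doubling}
Assume (A). For $x\in\Omega'$ and $\rho\le r_0$,
\[
|B(x,2\rho)|\le2N\,|B(x,\rho)| .
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{family} with $\delta=2\rho$, and let $y\in B(x,2\rho)\subset\Omega_\kappa$. By (iii), with the roles of $x$ and $y$ exchanged, there is $a$ with $aA\subset A'$ such that for all $g\in A$
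\[
d(x,y\cdot w_{ag})\le\ell(w_g)+d(x\cdot w_g,y\cdot w_{ag})<\delta/3+\theta\delta<\rho .
\]
Hence $\mu(A)\le\mu\{g\in A':y\cdot w_g\in B(x,\rho)\}$. Integrating in $y$ and using Lemma \ref{flow},
\[
\mu(A)\,|B(x,2\rho)|\le\int_{A'}\bigl|\{y:y\cdot w_g\in B(x,\rho)\}\bigr|\,d\mu(g)\le2\mu(A')\,|B(x,\rho)| .
\]
Now use (i).
\end{proof}

\subsection{The inequality in $L^q$}

\begin{remark}
Let $1\le q<\infty$. Define $m(R,\delta)$ with $\|h\|_{L^q(B_R)}$ in place of $\int_{B_R}h$, and put $\mathcal E=\|Xu\|_{L^q(6B)}$. Then \eqref{bottom} holds with another finite $C_u$. Lemma \ref{step} holds with the same proof, Minkowski's integral inequality replacing Tonelli's theorem. If $u_B$ is the mean of $u$ on $B$, then \eqref{haj} and Jensen's inequality give $\|u-u_B\|_{L^q(B)}\le2m(\rho,2\rho)$. The iteration therefore yields
\[
\|u-u_B\|_{L^q(B)}\le c\,\rho\,\|Xu\|_{L^q(6B)},
\]
with the same $c$ and $r_0$ as in Theorem \ref{main}.
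\end{remark}

\section{Appendix: two standard facts}

1. \emph{Existence, uniqueness and Gronwall's estimate} (see \cite[Chapter I]{Hale}). Let $V:[0,T]\times\R^k\to\R^k$ be measurable in $t$ and $L$-Lipschitz in $x$, with $V(\cdot,0)$ bounded. For every initial value, the equation $\gamma'=V(t,\gamma)$ has a unique absolutely continuous solution on $[0,T]$. Any two solutions satisfy
\[
|\gamma_1(t)-\gamma_2(t)|\le e^{Lt}|\gamma_1(0)-\gamma_2(0)| .
\]

2. \emph{Lipschitz images} (see \cite[\S2.4]{EG}). If $\Phi:\R^p\to\R^p$ is $K$-Lipschitz, then $|\Phi(E)|\le K^p|E|$ for every Borel set $E$.

\end{document}
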